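\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\title{Supercongruences and Roots of Unity in MacMahon's Master Theorem}
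\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all matrices $M$ over a number field for which the Taylor coefficients of $1/\det(I-\operatorname{diag}(x_1,\ldots,x_d)M)$ satisfy two-term supercongruences modulo $p^{2r}$ at infinitely many primes. They are the matrices whose cycle products are zero or roots of unity. For rational matrices, this condition also gives supercongruences modulo $p^{3r}$ at every prime $p\geq5$.

The classification follows from a criterion for weighted sums of products of multinomial coefficients. Under a divisibility hypothesis, such a sum over a number field $K$ satisfies the congruences modulo $p^{2r}$ precisely when certain explicit elements of $K\otimes_{\Z}K^\times$ vanish. These elements do not depend on $p$.

We also classify, for both moduli, the reciprocals of polynomials over $\Q$ in three variables that have degree at most one in each variable. Finally, we treat the constant terms of the powers of a Laurent polynomial in one variable with terms of both positive and negative degree. They satisfy the congruences modulo $p^{2r}$ if and only if, after rescaling the variable, the roots and the leading coefficient are roots of unity.
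\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In what follows, $p\geq5$ is a prime, $K\subset\C$ is a finite Galois extension of $\Q$, and $\N=\{0,1,2,\ldots\}$. By a prime $\fp$ of $K$ we always mean an unramified prime above such a $p$. We write $\sigma\in\operatorname{Gal}(K/\Q)$ for its Frobenius element.

\subsection{Supercongruences and a classification problem}

Let $\cS\subset\Z^d$ be stable under multiplication by positive integers. A function $A:\cS\to K$ satisfies the \emph{congruences of order $w$ at $\fp$} if its values are $\fp$-integral and
\begin{equation}\label{eq:order}
 A(p^r\bn)\equiv\sigma A(p^{r-1}\bn)\pmod{\fp^{wr}}
 \qquad(\bn\in\cS,\ r\geq1).
\end{equation}
For $w=1$ these are the Gauss congruences, and for $w\geq2$ they are called supercongruences. When $A$ has rational values, $\sigma$ can be omitted. We apply the same terminology to a power series through its coefficients.

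The Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$ satisfy the congruences of order three \cite{Gessel,Coster}. Straub shows that they form the diagonal of
\begin{equation}\label{eq:Straub}
 \frac1{(1-x_1-x_2)(1-x_3-x_4)-x_1x_2x_3x_4}
\end{equation}
and that the whole Taylor series of this function satisfies the same congruences \cite{Straub}. He obtains further examples of orders two and three, indexed by partitions. His results raise the problem of deciding which rational functions satisfy supercongruences.

For order one there is a general theorem of Beukers, Houben, and Straub. Call a polynomial \emph{multi-affine} if it has degree at most one in each variable. If $Q\in\Z[x_1,\ldots,x_d]$ is multi-affine and $Q(0)=1$, then $1/Q$ satisfies the Gauss congruences \cite{BHS}. Supercongruences, on the other hand, depend on the coefficients of $Q$.

The denominator in \eqref{eq:Straub} is a determinant. For a $d\times d$ matrix $M$, let
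\[Q_M(\bx)=\det\bigl(I-\operatorname{diag}(x_1,\ldots,x_d)M\bigr).\]
This polynomial is multi-affine, and MacMahon's Master Theorem \cite{MacMahon} states that
\begin{equation}\label{eq:MMT}
 [\bx^{\bn}]\frac1{Q_M(\bx)}
 =[\bx^{\bn}]\prod_{i=1}^d\Bigl(\sum_{j=1}^dM_{ij}x_j\Bigr)^{n_i}.
\end{equation}
We solve the classification problem for the functions $1/Q_M$ in any number of variables.

\subsection{Main results}

Let $E$ be a finite set. Let $T:\N^E\to\Z$ be a finite product of multinomial coefficients whose lower entries are linear forms in $\bk\in\N^E$ with coefficients in $\N$. Let $\pi:\Z^E\to\Z^d$ be a linear map with finite fibers on $\N^E$. Write $v$ for the $p$-adic valuation; the valuation of a vector is the least valuation of its coordinates. We call $(T,\pi)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 v(T(\bk))\geq2\bigl(v(\pi(\bk))-v(\bk)\bigr)
\end{equation}
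for every $p$ and every nonzero $\bk\in\N^E$. For $\bz\in(K^\times)^E$, define
\begin{equation}\label{eq:A-delta}
 A(\bn)=\sum_{\pi(\bk)=\bn}T(\bk)\bz^{\bk}\in K,
 \qquad
 \delta(\bn)=\sum_{\pi(\bk)=\bn}T(\bk)\bz^{\bk}\otimes\bz^{\bk}
 \in K\otimes_{\Z}K^\times .
\end{equation}
Note that a tensor $a\otimes u$ with $a\neq0$ vanishes exactly when $u$ is a root of unity.

The following criterion removes the prime from the problem.

\begin{theorem}\label{thm:criterion}
Let $(T,\pi)$ be admissible, and let $\cS\subset\Z^d$ be stable under multiplication by positive integers. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\delta(\bn)=0$ for every $\bn\in\cS$.
\item The restriction of $A$ to $\cS$ satisfies the congruences of order two at every prime at which the coordinates of $\bz$ are units.
\item This restriction satisfies the congruences of order two at infinitely many primes.
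\end{enumerate}
\end{theorem}

The main application concerns $1/Q_M$. A \emph{cycle} of length $\ell\geq1$ is a cyclically ordered sequence $(i_1,\ldots,i_\ell)$ of distinct indices. Its \emph{cycle product} is $M_{i_1i_2}M_{i_2i_3}\cdots M_{i_\ell i_1}$.

\begin{theorem}\label{thm:main}
Let $M$ be a square matrix over $K$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The series $1/Q_M$ satisfies the congruences of order two at infinitely many primes.
\item Every nonzero cycle product of $M$ is a root of unity.
\item One has $Q_M=Q_{M'}$ for a matrix $M'$ over $K$ whose nonzero entries are roots of unity.
\item The series $1/Q_M$ satisfies the congruences of order two at every prime.
\end{enumerate}
If $K=\Q$, they are also equivalent to the congruences of order three at every $p\geq5$.
\end{theorem}

Thus every matrix with entries in $\{0,1,-1\}$ gives supercongruences modulo $p^{3r}$, and rational matrices give no other examples, even modulo $p^{2r}$. The exponent three cannot be raised in general, since $1/(1-x_1-x_2)$ is of this form and $\binom{10}5-\binom21=250$. The function \eqref{eq:Straub} comes from the matrix with rows $(1,1,1,0)$, $(1,1,0,0)$, $(0,0,1,1)$, $(0,1,1,1)$. For any matrix of zeros and ones, \eqref{eq:MMT} counts the rearrangements of the word $1^{n_1}\cdots d^{n_d}$ in which a letter $j$ may replace a letter $i$ only if $M_{ij}=1$. All these counts therefore satisfy the congruences of order three.

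In three variables every multi-affine polynomial with constant term one is a determinant over a field of degree at most two. We can then treat both orders completely. Such a polynomial over $\Q$ can be written uniquely as
\begin{equation}\label{eq:three}
\begin{split}
 Q={}&1-\sum_ia_ix_i+\sum_{i<j}(a_ia_j-b_{ij})x_ix_j\\
 &-(a_1a_2a_3-a_1b_{23}-a_2b_{13}-a_3b_{12}+c)\,x_1x_2x_3
\end{split}
\end{equation}
with $a_i,b_{ij},c\in\Q$. Let $\beta=b_{12}b_{13}b_{23}$.

\begin{theorem}\label{thm:three}
Let $Q$ be as in \eqref{eq:three}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The series $1/Q$ satisfies the congruences of order two at infinitely many primes if and only if
\[a_i,b_{ij}\in\{0,1,-1\}\ \text{ for all }i,j,\qquad c\in\Z,\qquad |c|\leq1+\beta.\]
In that case it satisfies them at every $p\geq5$.
\item Assume these conditions. If $\beta=1$, $|c|\leq1$, and some $a_i$ is nonzero, then the congruences of order three fail at $p=5$. In all other cases they hold at every $p\geq5$.
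\end{enumerate}
\end{theorem}

For example, let $a\in\Q$. The series $1/(1-x_1-x_2-x_3+ax_1x_2x_3)$ satisfies the congruences of order two at all $p\geq5$ exactly for $a\in\{0,1,2,3,4\}$, and those of order three exactly for $a\in\{0,4\}$.

The criterion also applies when $\cS$ is a single ray. This gives the following characterization of cyclotomic Laurent polynomials. We write $\CT$ for the constant term.

\begin{theorem}\label{thm:Laurent}
Let $f\in K[x,x^{-1}]$ have terms of both positive and negative degree, and assume that $K$ contains its roots. The sequence $\CT(f^n)$ satisfies the congruences of order two at infinitely many primes if and only if there is $c\in K^\times$ such that the roots and the leading coefficient of $f(cx)$ are roots of unity. In that case it satisfies them at every prime.
\end{theorem}

\subsection{Relation to earlier work}

The usual way to prove a supercongruence for a binomial sum is to separate the summation indices divisible by $p$ from the others, and to treat the latter by cancellation in sums of inverse squares. This method is developed in \cite{Gessel,Beukers,Coster,OSS,Straub}, and we use it in Proposition~\ref{prop:order-three}. The additional observation is that, for an arbitrary matrix, cancellation is needed only along $2\times2$ submatrices.

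Several sufficient conditions for order two are known. Gorodetsky obtains congruences of this order from constant term representations whose factors have coefficients in $\{0,1,-1\}$ \cite{Gorodetsky}. The sufficiency in Theorem~\ref{thm:Laurent} is a form of the integrality of framing studied by Schwarz, Vologodsky, and Walcher \cite{SVW}. In the converse direction, M\"uller proves that the poles of a rational function of one variable satisfying the congruences of order two are roots of unity \cite{Muller}.

Beukers and Vlasenko explain congruences modulo $p^{2r}$ by a distinguished choice of Frobenius lift on the parameters. Their example $(1-x_1)(1-x_2)-tx_1x_2$ is essentially the case of a $2\times2$ matrix in Proposition~\ref{prop:first-order} below \cite[\S6]{BV}. To prove necessity, we show that a nonzero obstruction has valuation growing like $r$, while the congruences require growth like $2r$. Fu makes the same comparison of rates for the vertex determinants of the Hulek--Verrill family \cite[\S6.3]{Fu}. Tensors of the form $u\otimes u$ occur in Cathelineau's work on the infinitesimal dilogarithm \cite{Cathelineau}. The use of monodromy to study vanishing moments in Section~\ref{sec:Laurent} follows the approach to the polynomial moment problem in \cite{PM}.

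\section{Preliminaries}

We collect here the estimates for multinomial coefficients and the fact about logarithms that the proofs require. Given $\fp$, let $\cO$ be the ring of integers of the completion $K_{\fp}$. We extend $v$ and $\sigma$ to $K_{\fp}$. All congruences are taken in $\cO$.

\subsection{Multinomial coefficients}

The congruence of Jacobsthal and Kazandzidis states that, for $p\geq5$ and $a,b\in\N$,
\begin{equation}\label{eq:JK}
 \binom{pa+pb}{pa}\Big/\binom{a+b}{a}\in1+p^3ab(a+b)\Z_p;
\end{equation}
see \cite[Chapter~7, \S1.6]{Robert}. A multinomial coefficient is a product of binomial coefficients whose entries are sums of its lower entries. Hence every $T$ as in the introduction satisfies
\begin{equation}\label{eq:ratio}
 T(p\bk)/T(\bk)\in1+p^{3t+3}\Z_p
 \qquad\text{whenever }p^t\mid\bk.
\end{equation}

\subsection{Tables}\label{sec:tables}

Let $M$ be a matrix over $K$, not necessarily square, and let $E$ be the set of positions of its nonzero entries. A \emph{table} is an element $\bk\in\N^E$, viewed as a matrix by extending it by zero. Its \emph{margins} are $\pi(\bk)=(\bn,\bm)$, where $\bn$ lists the row sums and $\bm$ lists the column sums. Let
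\[T(\bk)=\frac{\prod_in_i!}{\prod_{i,j}k_{ij}!},
 \qquad M^{\bk}=\prod_{(i,j)\in E}M_{ij}^{k_{ij}}.\]
The multinomial theorem gives
\begin{equation}\label{eq:AM}
 A_M(\bn,\bm):=\sum_{\pi(\bk)=(\bn,\bm)}T(\bk)M^{\bk}
 =[\bx^{\bm}]\prod_i\Bigl(\sum_jM_{ij}x_j\Bigr)^{n_i}.
\end{equation}
We set $A_M(\bn,\bm)=0$ if a margin is negative. By \eqref{eq:MMT}, the coefficients of $1/Q_M$ are the numbers $A_M(\bn,\bn)$.

A \emph{rectangle} is the set of four positions in two rows and two columns. For a table $\bk$ and $l\geq0$, count the rows that contain an entry not divisible by $p^l$, and count the columns that contain such an entry. Let $c_l(\bk)$ be the larger of the two numbers. It is nondecreasing in $l$.

\begin{lemma}\label{lem:carries}
Suppose that $p^r$ divides the margins of $\bk$. Then
\[v(T(\bk))\geq\sum_{l=1}^rc_l(\bk).\]
For $l\leq r$ one has $c_l(\bk)\neq1$, and $c_l(\bk)=2$ if and only if the entries not divisible by $p^l$ form a rectangle. In particular, $(T,\pi)$ is admissible.
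\end{lemma}

\begin{proof}
Write $\{y\}$ for the fractional part of $y$. Legendre's formula gives
\[v(T(\bk))=\sum_{l\geq1}
 \Bigl(\sum_{i,j}\{k_{ij}/p^l\}-\sum_i\{n_i/p^l\}\Bigr),\]
and each term of the outer sum is nonnegative. For $l\leq r$, the $l$th term is the sum of the entries of the matrix $(\{k_{ij}/p^l\})$. This matrix has integral row sums and column sums. Each nonzero row or column therefore has sum at least one and contains at least two nonzero entries. This proves the inequality and the assertions about $c_l$. Admissibility follows because $c_l(\bk)\geq2$ for $v(\bk)<l\leq v(\pi(\bk))$.
\end{proof}

\subsection{Logarithms}

Let $U\subset K^\times$ be the group of elements that are units at $\fp$. Since $K$ is flat over $\Z$, we regard $K\otimes U$ as a subspace of $K\otimes K^\times$. Let $\log:\cO^\times\to p\cO$ be the $p$-adic logarithm, whose kernel consists of the roots of unity.

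\begin{lemma}\label{lem:log}
The additive map
\[L_{\fp}:K\otimes U\longrightarrow K_{\fp},
 \qquad a\otimes u\longmapsto\sigma(a)\log\bigl(u^p/\sigma(u)\bigr),\]
is injective.
\end{lemma}

\begin{proof}
Write $U$ additively. The map is the composite of $\sigma\otimes(p-\sigma)$ with $a\otimes u\mapsto a\log u$. If $\sigma$ has order $f$, then $(p-\sigma)\sum_{j=0}^{f-1}p^{f-1-j}\sigma^j=p^f-1$, so the first map is bijective. Brumer's theorem says that $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ are linearly independent over the algebraic numbers \cite{Brumer}. Applied to multiplicatively independent elements of $U$, it shows that the second map is injective.
\end{proof}

For $K=\Q$, the lemma does not require Brumer's theorem.

\section{A general criterion}

In this section $(T,\pi)$ is admissible. We compute the defect in \eqref{eq:order} for $w=2$, and we then determine its valuation along a ray.

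\subsection{The defect of the congruence}

Define
\[b(\bn)=\sum_{\pi(\bk)=\bn}T(\bk)\bz^{\bk}\,\bk\in K^E.\]
This vector does not depend on a prime. Let $\fp$ be a prime at which the coordinates of $\bz$ are units, and let $\lambda\in p\cO^E$ have coordinates $\lambda_e=\log(z_e^p/\sigma(z_e))$. For the standard pairing on $K_{\fp}^E$, the definitions give
\begin{equation}\label{eq:L-delta}
 L_{\fp}(\delta(\bn))=\langle\lambda,\sigma b(\bn)\rangle.
\end{equation}

\begin{proposition}\label{prop:first-order}
If $p^s\mid\bn$, then
\[A(p\bn)-\sigma A(\bn)\equiv L_{\fp}(\delta(\bn))\pmod{p^{2s+2}}.\]
\end{proposition}

\begin{proof}
The fiber of $\pi$ over zero is $\{0\}$, so we may assume that $\bn\neq0$. By \eqref{eq:admissible}, the terms of $A(p\bn)$ whose index is not divisible by $p$ vanish modulo $p^{2s+2}$. The other indices are the vectors $p\bk$ with $\pi(\bk)=\bn$. Fix such a $\bk$, and let $t=\min(v(\bk),s)$. Then $v(T(\bk))\geq2(s-t)$, and \eqref{eq:ratio} gives
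\[v\bigl(T(p\bk)-T(\bk)\bigr)\geq2(s-t)+3t+3\geq2s+2.\]
Since $z_e^p/\sigma(z_e)\in1+p\cO$, we have $\bz^{p\bk}=\sigma(\bz^{\bk})\exp\langle\lambda,\bk\rangle$. The exponent belongs to $p^{t+1}\cO$, and hence
\[\bz^{p\bk}\equiv\sigma(\bz^{\bk})\bigl(1+\langle\lambda,\bk\rangle\bigr)
 \pmod{p^{2t+2}}.\]
After multiplication by $T(\bk)$, this congruence holds modulo $p^{2s+2}$. Summing over $\bk$ and using \eqref{eq:L-delta} finishes the proof.
\end{proof}

\subsection{Valuations along a ray}

The vector $b(\bn)$ gains one power of $p$ when $\bn$ is multiplied by $p$, in the following precise sense.

\begin{lemma}\label{lem:ray}
For every $\bn$ and every $s\geq0$, one has
$b(p^s\bn)\equiv p^s\sigma^sb(\bn)\pmod{p^{s+1}}$.
\end{lemma}

\begin{proof}
A term of $b(p^s\bn)$ whose index has valuation $t<s$ has valuation at least $2(s-t)+t\geq s+1$. The remaining terms are $p^sT(p^s\bk)\bz^{p^s\bk}\bk$ with $\pi(\bk)=\bn$. Modulo $p$, one has $T(p^s\bk)\equiv T(\bk)$ by \eqref{eq:ratio}, and $\bz^{p^s\bk}\equiv\sigma^s(\bz^{\bk})$.
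\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Proposition~\ref{prop:first-order}, applied to $p^{r-1}\bn$, shows that (i) implies (ii). It is clear that (ii) implies (iii).

Assume (iii). Choose $\bn_1,\ldots,\bn_h\in\cS$ such that the vectors $b(\bn_i)$ form a basis of the $K$-span of $b(\cS)$. The matrix of these vectors has a nonzero $h\times h$ minor $\Delta$, where $\Delta=1$ if $h=0$. Choose a prime $\fp$ at which the congruences hold and at which the coordinates of $\bz$ and all conjugates of $\Delta$ are units. Let $B(\bn)=\langle\lambda,\sigma b(\bn)\rangle$.

We claim that $B(\bn_i)=0$ for every $i$. Otherwise, let $\mu$ be the least valuation of these numbers, and suppose that it is attained at $\bn_1$. Since $\sigma(\Delta)$ is a unit, there is $\lambda'\in p^\mu\cO^E$ with $\langle\lambda',\sigma b(\bn_i)\rangle=B(\bn_i)$ for all $i$. By linearity,
\[B(\bn)=\langle\lambda',\sigma b(\bn)\rangle\qquad(\bn\in\cS).\]
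Let $s\geq\mu$ be a multiple of the order of $\sigma$. Lemma~\ref{lem:ray} gives
\[B(p^s\bn_1)\equiv p^sB(\bn_1)\pmod{p^{s+\mu+1}},\]
so $B(p^s\bn_1)$ has valuation $s+\mu\leq2s$. However, Proposition~\ref{prop:first-order} and the congruences of order two show that this valuation is at least $2s+2$. This contradiction proves the claim.

It follows that $B$ vanishes on $\cS$. By \eqref{eq:L-delta} and Lemma~\ref{lem:log}, so does $\delta$.
\end{proof}

\section{Determinantal rational functions}

We now prove Theorem~\ref{thm:main}. We first translate the vanishing of $\delta$ into a condition on cycles. We then improve the modulus for matrices with entries in $\{0,1,-1\}$.

\subsection{Cycle products}

Let $M$ be a square matrix over $K$. Call a cycle \emph{free} if its product is neither zero nor a root of unity. For a set $I$ of indices, let $\mathbf1_I$ be its indicator vector. The tables with margins $(\mathbf1_I,\mathbf1_I)$ are permutation matrices on $I$. Therefore
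\begin{equation}\label{eq:delta-I}
 \delta(\mathbf1_I,\mathbf1_I)=\sum_\tau M_\tau\otimes M_\tau,
 \qquad M_\tau=\prod_{i\in I}M_{i\tau(i)},
\end{equation}
where $\tau$ runs over the permutations of $I$ with $M_\tau\neq0$. The next lemma rules out cancellation in this sum when $I$ is minimal.

\begin{lemma}\label{lem:shortest}
Let $I$ be the set of indices of a shortest free cycle. Then $\delta(\mathbf1_I,\mathbf1_I)\neq0$.
\end{lemma}

\begin{proof}
Let $\ell=|I|$. A permutation with more than one cycle contributes zero to \eqref{eq:delta-I}, because its cycles are shorter than $\ell$. Thus only the free cycles of length $\ell$ on $I$ contribute. Write $u\sim u'$ if $u/u'$ is a root of unity. We claim that the products $h,h'$ of two distinct such cycles $H,H'$ satisfy $h'\sim h^{-1}$.

Two distinct cycles exist only if $\ell\geq3$. Identify $I$ with $\Z/\ell\Z$ so that $H$ consists of the steps $i\to i+1$. Each step of $H'$ has the form $i\to i+u$ with $1\leq u\leq\ell-1$. Let $P(i,u)$ be the product of the entries of $M$ along the $u$ steps of $H$ from $i$ to $i+u$. If $u=1$, then $M_{i,i+u}=P(i,u)$. If $u\geq2$, the step $i\to i+u$ followed by the part of $H$ from $i+u$ to $i$ is a cycle of length $\ell-u+1<\ell$. Its product $M_{i,i+u}h/P(i,u)$ is nonzero, so it is a root of unity. Hence $M_{i,i+u}\sim P(i,u)/h$.

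Let $\kappa\geq1$ be the number of steps of $H'$ with $u\geq2$. The sum of the numbers $u$ over all steps of $H'$ is $w\ell$ for an integer $w$, and the corresponding parts of $H$ together go around $H$ exactly $w$ times. Thus $h'\sim h^{w-\kappa}$. Moreover,
\[w\ell\leq\kappa(\ell-1)+(\ell-\kappa)<(\kappa+1)\ell,\]
so $h'\sim h^{-e}$ for an integer $e\geq0$. By symmetry, $h\sim(h')^{-e'}$ for an integer $e'\geq0$. Since $h$ is not a root of unity, $ee'=1$. This proves the claim.

Three distinct free cycles on $I$ would have products satisfying $h''\sim h^{-1}$ and $h''\sim(h')^{-1}\sim h$, which is impossible. If there is one free cycle, then \eqref{eq:delta-I} equals $h\otimes h\neq0$. If there are two, it equals $(h-h')\otimes h$. This is nonzero, because $h=h'$ would give $h^2\sim1$.
\end{proof}

When there is no free cycle, the entries themselves can be normalized.

\begin{lemma}\label{lem:normalize}
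If $M$ has no free cycle, then $Q_M=Q_{M'}$ for a matrix $M'$ over $K$ whose nonzero entries are roots of unity.
\end{lemma}

\begin{proof}
The polynomial $Q_M$ depends only on the cycle products. Consider the directed graph with an edge $i\to j$ whenever $M_{ij}\neq0$. The product along a closed walk is a product of cycle products, so it is a root of unity. Choose a base vertex in each strongly connected component. For each vertex $i$, let $d_i$ be the product along a chosen walk from its base vertex to $i$, and let $d_i'$ be the product along a chosen walk back.

For $i,j$ in the same component, set
\[M'_{ij}=\frac{d_iM_{ij}}{d_j}=\frac{d_iM_{ij}d_j'}{d_jd_j'},\]
and set $M'_{ij}=0$ otherwise. Every nonzero entry of $M'$ is a quotient of two products along closed walks. The matrices $M$ and $M'$ have the same cycle products.
\end{proof}

\subsection{Congruences of order three}

The \emph{cross ratio} of a $2\times2$ matrix with nonzero entries is the quotient of its two diagonal products. A root of unity $\zeta\in K$ has order prime to $p$, because $\fp$ is unramified and $p$ is odd. Consequently $\sigma(\zeta)=\zeta^p$.

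\begin{proposition}\label{prop:order-three}
Let $M$ be a matrix over $K$ whose nonzero entries are roots of unity. Assume that every $2\times2$ submatrix with nonzero entries has cross ratio $\pm1$. Then $A_M$ satisfies the congruences of order three at every prime.
\end{proposition}

\begin{proof}
Suppose that $p^\rho$ divides the margins of a table $\bk$. Let $s=\min(v(\bk),\rho)$, and let $t$ be the largest integer in $[0,\rho]$ with $c_t(\bk)\leq2$. Then $s\leq t$, and Lemma~\ref{lem:carries} gives
\begin{equation}\label{eq:st}
 v(T(\bk))\geq2(t-s)+3(\rho-t)=3\rho-2s-t.
\end{equation}
If $t>s$, then the entries of $\bk$ that are not divisible by $p^t$ form a rectangle $R$.

Now fix margins $(\bn,\bm)$ divisible by $p^r$, with $r\geq1$. We must show that $A_M(\bn,\bm)\equiv\sigma A_M(\bn/p,\bm/p)\pmod{p^{3r}}$.

\smallskip\noindent\emph{Tables divisible by $p$.}
Let $\bk$ have margins $(\bn/p,\bm/p)$, and take $\rho=r-1$. We claim that
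\begin{equation}\label{eq:refined-ratio}
 T(p\bk)/T(\bk)\equiv1\pmod{p^{3+2s+t}}.
\end{equation}
For $t=s$ this is \eqref{eq:ratio}. Suppose that $t>s$. In a row meeting $R$, the two entries $a,b$ in $R$ are divisible by $p^s$, and $a+b$ is divisible by $p^t$. The multinomial coefficient of this row is $\binom{a+b}a$ times a multinomial coefficient whose lower entries are divisible by $p^t$. In every other row, all entries are divisible by $p^t$. Thus \eqref{eq:refined-ratio} follows from \eqref{eq:JK} and \eqref{eq:ratio}.

By \eqref{eq:st} and \eqref{eq:refined-ratio}, one has $T(p\bk)\equiv T(\bk)\pmod{p^{3r}}$. Since $M^{p\bk}=\sigma(M^{\bk})$, the tables divisible by $p$ contribute $\sigma A_M(\bn/p,\bm/p)$ modulo $p^{3r}$.

\smallskip\noindent\emph{Tables not divisible by $p$.}
Let $\bk$ have margins $(\bn,\bm)$ and $v(\bk)=0$. Take $\rho=r$, so that $s=0$. If $t=0$, then $p^{3r}$ divides $T(\bk)$. Suppose that $t\geq1$. Then $R$ is the set of entries prime to $p$, and $t$ is the minimum of $r$ and the valuations of the entries outside $R$. The entries in $R$ can be written uniquely as
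\[\begin{pmatrix}a+i&b-i\\c-i&e+i\end{pmatrix},
 \qquad0<i<p^t,\quad p\nmid i,\]
where $a,b,c,e$ are multiples of $p^t$ with $a,e\geq0$ and $b,c\geq p^t$. Keep $a,b,c,e$ and the entries outside $R$ fixed, and let $i$ vary over this range. The margins, $R$, and $t$ do not change. This partitions the tables under consideration into blocks. We show that each block contributes zero modulo $p^{3r}$.

Within a block, $M^{\bk}$ is a fixed root of unity times $\varepsilon^i$, where $\varepsilon=\pm1$ is the cross ratio on $R$. Expanding the four factorials gives
\[T(\bk)=\frac{T^*}{i^2}\cdot
 \frac{\prod_{l=1}^{i-1}(1-b/l)(1-c/l)}{\prod_{l=1}^{i}(1+a/l)(1+e/l)},\]
where $T^*\in\Q$ is independent of $i$. For $0<l<p^t$, each factor indexed by $l$ lies in $1+p^{t-v(l)}\Z_p$ and is a unit. Hence $v(T^*)\geq3r-t$ by \eqref{eq:st}. For $0\leq j\leq t$, let
\[G_j(i)=\prod_{\substack{1\leq l\leq i\\p^j\mid l}}
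 \frac{(1-b/l)(1-c/l)}{(1+a/l)(1+e/l)}.\]
Since $p\nmid i$, we have $T(\bk)/T^*\equiv G_0(i)/i^2\pmod{p^t}$. It remains to prove that
\begin{equation}\label{eq:block}
 \sum_{\substack{0<i<p^t\\p\nmid i}}\frac{\varepsilon^iG_0(i)}{i^2}\equiv0\pmod{p^t}.
\end{equation}

For all $j,q\in\N$, one has
\begin{equation}\label{eq:interval}
 \sum_{\substack{\lfloor i/p^j\rfloor=q\\p\nmid i}}\frac{\varepsilon^i}{i^2}
 \equiv0\pmod{p^j}.
\end{equation}
Indeed, this is trivial for $j=0$, and translation reduces the other cases to $q=0$. If $\varepsilon=1$, multiplying the units modulo $p^j$ by $2$ shows that the sum is congruent to a quarter of itself, and $3$ is a unit. If $\varepsilon=-1$, the terms indexed by $i$ and $p^j-i$ cancel modulo $p^j$.

On the range $0<i<p^t$ we have $G_t=1$, and so $G_0=1+\sum_{j=0}^{t-1}(G_j-G_{j+1})$. The difference $G_j(i)-G_{j+1}(i)$ is divisible by $p^{t-j}$ and depends only on $\lfloor i/p^j\rfloor$. By \eqref{eq:interval}, its contribution to \eqref{eq:block} is divisible by $p^t$. The same holds for the constant $1$, by \eqref{eq:interval} with $j=t$. This proves \eqref{eq:block}.
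\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:carries}, Theorem~\ref{thm:criterion} applies to $A_M$ on the set $\cS=\{(\bn,\bn):\bn\in\N^d\}$. If (i) holds, then $\delta$ vanishes on $\cS$, and Lemma~\ref{lem:shortest} shows that there is no free cycle. This is (ii). Lemma~\ref{lem:normalize} shows that (ii) implies (iii). For a matrix $M'$ as in (iii), every term of $\delta$ vanishes and the nonzero entries are units at every prime. Theorem~\ref{thm:criterion} then gives (iv), and (iv) implies (i).

If $K=\Q$, the matrix $M'$ has entries in $\{0,1,-1\}$, so Proposition~\ref{prop:order-three} gives the congruences of order three. These imply (iv).
\end{proof}

\section{Multi-affine denominators in three variables}

A polynomial over $\Q$ may require a matrix with irrational entries. The cross ratios can then be nonreal, and orders two and three need no longer coincide.

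\subsection{The first correction term}

Let
\[\Lambda(u,w)=\sum_{j=1}^{p-1}\frac{u^jw^{p-j}}{j^2}.\]
This is the homogeneous form of the finite dilogarithm \cite{EVG}. It has degree $p$, and it is symmetric modulo $p$. By \eqref{eq:interval}, it vanishes modulo $p$ when $u,w\in\{0,1,-1\}$. Let $\be_i$ denote the standard basis vectors.

\begin{lemma}\label{lem:correction}
Let $M$ be a matrix over $K$ whose nonzero entries are roots of unity. Modulo $p^3$, the difference $A_M(p\bn,p\bm)-\sigma A_M(\bn,\bm)$ equals
\[p^2\sum_{\substack{a<b\\c<e}}n_an_b\,
 \Lambda(M_{ac}M_{be},M_{ae}M_{bc})\,
 \sigma A_M(\bn-\be_a-\be_b,\ \bm-\be_c-\be_e).\]
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, the tables divisible by $p$ contribute $\sigma A_M(\bn,\bm)$ modulo $p^3$. By Lemma~\ref{lem:carries}, the only other tables that contribute are those whose entries prime to $p$ form a rectangle. Let its rows be $a,b$ and its columns be $c,e$. Such a table is obtained from $p\bk'$ by adding $\bigl(\begin{smallmatrix}j&p-j\\p-j&j\end{smallmatrix}\bigr)$ on the rectangle, where $0<j<p$ and $\bk'$ has margins $(\bn-\be_a-\be_b,\bm-\be_c-\be_e)$.

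Write $(\sum y_l)^p=\sum y_l^p+pF$, where $F$ has integer coefficients. Then
\[\Bigl(\sum y_l\Bigr)^{pn}\equiv
 \Bigl(\sum y_l^p\Bigr)^n+npF\Bigl(\sum y_l^p\Bigr)^{n-1}\pmod{p^2}.\]
Compare coefficients in each row. It follows that the value of $T$ on our table is congruent modulo $p^3$ to $n_an_b\binom pj^2T(\bk')$, and hence to $p^2n_an_bT(\bk')/j^2$. Its monomial in the entries of $M$ is $(M_{ac}M_{be})^j(M_{ae}M_{bc})^{p-j}\sigma(M^{\bk'})$. Sum over $j$ and $\bk'$. Rectangles on which $M$ has a zero entry contribute nothing to either side.
\end{proof}

\subsection{The two classifications}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $h,h'$ be the roots of $y^2-cy+\beta$, and let $K=\Q(h)$. If they are not both zero, take $h\neq0$ and set
\[M=\begin{pmatrix}a_1&1&b_{13}/h\\b_{12}&a_2&1\\h&b_{23}&a_3\end{pmatrix}.\]
If both are zero, reorder the variables so that $b_{13}=0$, and use the same matrix with $M_{13}=M_{31}=0$. In either case the cycle products are the $a_i$, the $b_{ij}$, and $h,h'$. Thus $Q=Q_M$.

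By Theorem~\ref{thm:main}, the congruences of order two hold at infinitely many primes if and only if $a_i,b_{ij}\in\{0,1,-1\}$ and each of $h,h'$ is zero or a root of unity. For $\beta=1$, the last condition means that $c\in\{0,\pm1,\pm2\}$. For $\beta=0$, it means that $c\in\{0,\pm1\}$. For $\beta=-1$, it forces the rational number $c=h-\bar h$ to vanish, and $c=0$ does give $h=\pm1$. In these cases $K$ is $\Q$, $\Q(\sqrt{-1})$, or $\Q(\sqrt{-3})$, so every $p\geq5$ is unramified. This proves (i).

Now assume these conditions. The nonzero entries of $M$ are roots of unity. Unless $\beta=1$ and $|c|\leq1$, they are rational. If all $a_i$ vanish, then every $2\times2$ submatrix has a zero entry. In both cases Proposition~\ref{prop:order-three} gives the congruences of order three.

It remains to consider $\beta=1$ and $|c|\leq1$, with some $a_i\neq0$. Take $p=5$. For $\{i,j,k\}=\{1,2,3\}$, let $t_i=M_{ii}M_{jk}M_{kj}\in\{0,1,-1\}$; it is nonzero exactly when $a_i$ is. Let $D(\bn)$ be the reduction modulo $\fp$ of the sum in Lemma~\ref{lem:correction} for $\bm=\bn$. We must find $\bn$ with $D(\bn)\neq0$. The principal $2\times2$ submatrices contribute zero, because their diagonal products lie in $\{0,1,-1\}$. The other six submatrices have rows $\{i,j\}$ and columns $\{i,k\}$, where $(i,j,k)$ is a permutation of $(1,2,3)$.

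For $\bn=(1,1,1)$, the last factor in Lemma~\ref{lem:correction} is $M_{kj}^5$. By homogeneity, the term indexed by $(i,j,k)$ is $\Lambda(M_{ik}M_{kj}M_{ji},t_i)$. Hence $D(1,1,1)=\sum_i\varphi(t_i)$, where
\[\varphi(t)=\Lambda(h,t)+\Lambda(h^{-1},t)
 =\sum_{l=1}^4\frac{(h^l+h^{-l})t^{5-l}}{l^2}.\]
The values of $l^{-2}$ modulo $5$ are $(1,-1,-1,1)$. The values of $h^l+h^{-l}$ are $(c,-1,-2c,-1)$ for $c=\pm1$, and $(0,-2,0,2)$ for $c=0$. For $t\in\{0,1,-1\}$, this gives $\varphi(t)\equiv3ct^2$ in the first case and $\varphi(t)\equiv-t$ in the second. Thus $D(1,1,1)\neq0$ unless $c=0$ and $t_1+t_2+t_3=0$.

In this last case, reorder the indices so that $a_1\neq0$, and take $\bn=(2,1,1)$. Here $\sigma=1$, and every entry of $M$ equals its fifth power. Consider first the two terms with $i=1$. Put $u=t_1M_{1k}M_{kj}M_{j1}$, so that $u^2=-1$. The last factor in Lemma~\ref{lem:correction} is
\[M_{11}M_{kj}+M_{1j}M_{k1}=a_1M_{kj}(1+u^{-1}).\]
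Since $\Lambda(u,1)\equiv2+2u$, each of these terms is congruent to
\[2a_1t_1(2+2u)(1+u^{-1})=8a_1t_1.\]
Next let $i\in\{2,3\}$. If $j=1$, then $n_in_j=2$ and the last factor is $a_1M_{kj}$. If $k=1$, then $n_in_j=1$ and the last factor is $2a_1M_{kj}$. These two terms add up to $2a_1\varphi(t_i)\equiv-2a_1t_i$. Therefore
\[D(2,1,1)=a_1(16t_1-2t_2-2t_3)=18a_1t_1\neq0\]
in the residue field. This proves (ii).
\end{proof}

\section{Laurent polynomials in one variable}\label{sec:Laurent}

In this application, the vanishing of $\delta$ says that all moments of a logarithmic differential vanish. Write
\[f=z_0x^{-m}\prod_{i=1}^N(1-\alpha_ix),\qquad0<m<N,\]
where $z_0,\alpha_i\in K^\times$ and the $\alpha_i$ need not be distinct. For a homomorphism $\chi:K^\times\to\Q$, define $\eta$ and $g$ by
\begin{equation}\label{eq:eta}
 \eta=g(x)\frac{dx}x
 =\chi(z_0)\,d\log x+\sum_{i=1}^N\chi(\alpha_i)\,d\log(1-\alpha_ix).
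\end{equation}
Then $f^ng$ is a Laurent polynomial for every $n\geq1$.

\subsection{Vanishing moments}

The residues of $\eta$ at the roots of $f$ respect all multiplicative relations among those roots. We use this to control the part of the monodromy representation that the moments do not detect.

\begin{lemma}\label{lem:moments}
If $\CT(f^ng)=0$ for every $n\geq1$, then $\eta$ is a constant multiple of $df/f$.
\end{lemma}

\begin{proof}
Let $t=f(x)$. Let $C$ be the smooth projective curve attached to the Galois closure of $\C(x)/\C(t)$, and let $G$ be its Galois group. Let $x_1,\ldots,x_N\in\C(C)$ be the conjugates of $x$, and put $\eta_j=x_j^*\eta$. The functions $x_j$ have zeros and poles only above $t=\infty$. The forms $\eta_j$ have simple poles, which lie above $t=0$ and $t=\infty$.

For a point $P$ above $t=\infty$, let $J_P=\{j:x_j(P)=0\}$. The other functions $x_j$ have a pole at $P$. If $e$ is the ramification index of $t$ at $P$, then $\ord_Px_j$ is $e/m$ for $j\in J_P$ and $-e/(N-m)$ otherwise. It follows that $\Res_P\eta_j$ also depends only on whether $j\in J_P$. Let $W\subset\Q^N$ be spanned by $(1,\ldots,1)$ and the indicator vectors of all the sets $J_P$. We will show that
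\begin{equation}\label{eq:combination}
 \sum_jq_j\eta_j\in\C\,\frac{dt}t
\end{equation}
for $\mathbf q\in W$ and for $\mathbf q\in W^\perp$. Since $\Q^N=W\oplus W^\perp$, this proves the lemma.

The trace $\sum_j\eta_j$ is a form on the $t$-line with at most simple poles at $0$ and $\infty$ and no other poles. So \eqref{eq:combination} holds for $(1,\ldots,1)$. Next choose $\rho>0$ smaller than the absolute values of the roots of $f$. For large $|t|$, the hypothesis gives
\[\frac1{2\pi\sqrt{-1}}\oint_{|x|=\rho}\frac{\eta}{t-f(x)}
 =\frac{g(0)}t+\sum_{n\geq1}\frac{\CT(f^ng)}{t^{n+1}}=\frac{g(0)}t.\]
The integrand is regular at $x=0$. At points of $C$ near $P$, its poles inside the circle are the $x_j$ with $j\in J_P$, and their residues are $-\eta_j/dt$. Hence $\sum_{j\in J_P}\eta_j=-g(0)\,dt/t$ near $P$, and therefore on $C$. This proves \eqref{eq:combination} on $W$.

Now let $\mathbf q\in W^\perp\cap\Z^N$. The function $\kappa=\prod_jx_j^{q_j}$ has no zeros or poles, so it is constant. Since $G$ permutes the $x_j$ transitively and $\sum_jq_j=0$, the product of the $G$-conjugates of $\kappa$ is $1$. Thus $\kappa$ is a root of unity.

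The form $\sum_jq_j\eta_j$ has zero residue at every point above $t=\infty$, because $\mathbf q\in W^\perp$. Let $P$ lie above $t=0$, with ramification index $e$. If $x_j(P)$ is a root of $f$ of multiplicity $a$, then $x_j$ has ramification index $e/a$ at $P$, and $\eta$ has residue $-a\chi(x_j(P))$ at this root. Consequently
\[\Res_P\sum_jq_j\eta_j=-e\sum_jq_j\chi(x_j(P))=-e\chi(\kappa)=0.\]
By \eqref{eq:eta}, a nonzero integer multiple of $\sum_jq_j\eta_j$ is the logarithmic differential of a rational function on $C$. All its residues vanish, so that function is constant. Hence $\sum_jq_j\eta_j=0$.
\end{proof}

\subsection{The cyclotomic characterization}

\begin{proof}[Proof of Theorem~\ref{thm:Laurent}]
Let $M$ be the $N\times2$ matrix with first row $(z_0,-z_0\alpha_1)$ and $i$th row $(1,-\alpha_i)$ for $i\geq2$. Let $\nu$ be the pair of margins $((1,\ldots,1),(N-m,m))$. By \eqref{eq:AM}, one has $\CT(f^n)=A_M(n\nu)$. We apply Theorem~\ref{thm:criterion} with $\cS=\N\nu$.

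Suppose that the congruences hold at infinitely many primes, so that $\delta(n\nu)=0$ for all $n$. Fix $\chi:K^\times\to\Q$. The map $a\otimes u\mapsto\chi(u)a$ sends $\delta(n\nu)$ to
\[\Bigl(\chi(z_0)z_0\frac{\partial}{\partial z_0}
 +\sum_i\chi(\alpha_i)\alpha_i\frac{\partial}{\partial\alpha_i}\Bigr)\CT(f^n)
 =n\CT(f^ng).\]
Here the derivatives are taken before $z_0$ and the $\alpha_i$ are given their values. By Lemma~\ref{lem:moments}, $\eta=\mu\,df/f$ for a constant $\mu$. Comparison of residues gives $\chi(\alpha_i)=\mu$ for all $i$ and $\chi(z_0)=-m\mu$.

Thus every homomorphism $K^\times\to\Q$ vanishes on $\alpha_i/\alpha_1$ and on $z_0\alpha_1^m$. These numbers are therefore roots of unity, and
\[f(x/\alpha_1)=z_0\alpha_1^m\,x^{-m}\prod_i\bigl(1-(\alpha_i/\alpha_1)x\bigr)\]
has the required form.

Conversely, rescaling $x$ does not change $\CT(f^n)$, so we may assume that $z_0$ and the $\alpha_i$ are roots of unity. Then $\delta=0$, and Theorem~\ref{thm:criterion} gives the congruences at every prime.
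\end{proof}

\section{Further questions}

\subsection{Other denominators}

The classification problem for arbitrary rational functions is not settled here. The polynomials $Q_M$ in $d$ variables depend on at most $d^2-d+1$ parameters, whereas multi-affine polynomials with constant term one depend on $2^d-1$. Thus Theorem~\ref{thm:main} does not cover all multi-affine denominators once $d\geq4$.

\medskip\noindent\textbf{Question.}
For fixed $d\geq4$, are there only finitely many multi-affine $Q\in\Q[x_1,\ldots,x_d]$ with $Q(0)=1$ such that $1/Q$ satisfies the congruences of order two at all large primes?

\subsection{A single ray}

Theorem~\ref{thm:main} assumes congruences for all Taylor coefficients, while Theorem~\ref{thm:Laurent} uses only one sequence. Theorem~\ref{thm:criterion} reduces the following question to the vanishing of $\delta$ on a ray.

\medskip\noindent\textbf{Question.}
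Suppose that the diagonal of $1/Q_M$ satisfies the congruences of order two at infinitely many primes. Must every nonzero product $\prod_iM_{i\tau(i)}$, where $\tau$ is a permutation, be a root of unity?

\end{document}
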